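\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{lemmaAone}{Lemma A1}
\newtheorem*{lemmaAtwo}{Lemma A2}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Nb}{\bar N}
\newcommand{\E}{\mathcal E}
\newcommand{\kk}{\mathsf k}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{The $L^p$-range of the Poisson transform on homogeneous vector bundles, with sharp dependence on the spectral parameter}
\author{Claude}
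\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/K$ be a Riemannian symmetric space of noncompact type and of any rank, and let $E_\tau$ be an irreducible homogeneous vector bundle over it. For real regular $\lambda$ and $1<p<\infty$ we characterize the Poisson transforms of $L^p$ boundary sections by a mean growth condition, and we give an inversion formula. We determine both the norm of the transform and the norm of its inverse, up to factors independent of $\lambda$, throughout the positive chamber. Their product is comparable to $\prod_{\alpha>0}(1+\lambda_\alpha)^{(m_\alpha+m_{2\alpha})|1/p-1/2|}$, where $\alpha$ runs over the indivisible roots.
\end{abstract}

\section{Introduction and main result}
Let $G=KAN$ be a connected noncompact semisimple Lie group with finite center and real rank $r$, and let $M$ be the centralizer of $A$ in $K$. Let $(\tau,V)$ be an irreducible unitary representation of $K$. The smooth sections of $E_\tau=G\times_KV$ form the space $C^\infty(G,\tau)$ of functions $F:G\to V$ with $F(gk)=\tau(k)^{-1}F(g)$.

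Let $\sigma\in\widehat M$ occur in $V$, with isotypic component $V_\sigma$ and orthogonal projection $\pr_\sigma$. Denote by $L^p(K,\sigma)$ the space of $L^p$ functions $f:K\to V_\sigma$ with $f(km)=\tau(m)^{-1}f(k)$. The Poisson transform is
\[
P_\lambda f(g)=\int_Ke^{-(i\lambda+\rho)H(g^{-1}k)}\tau(\kappa(g^{-1}k))f(k)\,dk ,
\]
where $g\in\kappa(g)e^{H(g)}N$. An invariant differential operator $D\in\mathbb D(E_\tau)$ multiplies the kernel on the right by a matrix $\chi_\lambda(D)\in\End_M(V)$. Hence $P_\lambda f$ belongs to
\[
\E_{\sigma,\lambda}(G)=\{F\in C^\infty(G,\tau):\ DF=0\text{ whenever }\chi_\lambda(D)|_{V_\sigma}=0\}.
\]
For a line bundle this is the usual joint eigenspace.

For functions and real regular $\lambda$, Strichartz \cite{S} conjectured a description of the $L^2$-range of $P_\lambda$. It was proved by Ionescu \cite{I} in rank one and by Kaizuka \cite{Ka} in general. Boussejra, Imesmad and Ouald Chaib \cite[Theorem 1.1]{BIO} extended it to line bundles over $SU(r,r+b)/S(U(r)\times U(r+b))$. Several bundles in rank one are treated in \cite{BOC,BK}. A central feature of these theorems is a two-sided estimate that is uniform in $\lambda$.

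For $p\ne2$ and fixed real $\lambda\neq0$, Hardy-type descriptions of the range are known for functions in rank one \cite{BS,BO}. The higher rank results of \cite{BOS}, and those of \cite{BBK} on differential forms, concern parameters at which one exponential dominates at infinity. This is not the case for real regular $\lambda$.

The purpose of this article is to extend the theorem of \cite{BIO} to all $1<p<\infty$ and all bundles, and to find what replaces its uniform estimate.

Let $\Sigma^+$ be the set of indivisible positive roots and $d=|\Sigma^+|$. Put
\[
n_\alpha=m_\alpha+m_{2\alpha},\qquad \lambda_\alpha=\frac{2\langle\lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle},\qquad
\beta(\lambda)=\prod_{\alpha\in\Sigma^+}(1+|\lambda_\alpha|)^{n_\alpha}.
\]
We write $\fa^*_{reg}$ for the real regular parameters and $\fa^*_+$ for the open positive chamber. On $V_\sigma$ the Harish-Chandra $c$-function is a positive multiple of a unitary operator, and $|c_\sigma(\lambda)|$ denotes that multiple. Let $\Delta(H)$ be the density of the invariant measure in polar coordinates. Let $B(R)\subset G/K$ and $\fa(R)\subset\fa$ be the balls of radius $R$, and let $\fa^+(R)=\fa(R)\cap\fa^+$. Define
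\begin{gather*}
M_p(F,R)=\Big(\frac1{R^r}\int_{\fa^+(R)}\int_K\big|\Delta(H)^{1/2}F(ke^H)\big|^p\,dk\,dH\Big)^{1/p},\\
M_p(F)=\limsup_{R\to\infty}M_p(F,R),\qquad \|F\|_{*,p}=\sup_{R>1}M_p(F,R).
\end{gather*}
Since $M_2(F,R)^2=R^{-r}\int_{B(R)}|F|^2$, for $p=2$ these are the two norms used in \cite{BIO}. Let $\E^p_{\sigma,\lambda}(G)$ consist of the $F\in\E_{\sigma,\lambda}(G)$ with $M_p(F)<\infty$.

\begin{theorem}\label{main}
Let $1<p<\infty$, $\delta=|\frac1p-\frac12|$ and $\lambda\in\fa^*_{reg}$. Below, $C$ depends only on $G$, $\tau$ and $p$.
\begin{itemize}
\item[(i)] For $f\in L^p(K,\sigma)$ the upper limit defining $M_p(P_\lambda f)$ is a limit, and
\begin{equation}\label{est}
C^{-1}|c_\sigma(\lambda)|\,\|f\|_p\le M_p(P_\lambda f)\le C|c_\sigma(\lambda)|\,\beta(\lambda)^{\delta}\|f\|_p .
\end{equation}
For every $\lambda\in\fa_+^*$ both inequalities are optimal: each is reversed, up to a constant independent of $\lambda$, by some $f\ne0$. For such $\lambda$ we also have
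\begin{equation}\label{estsup}
\|P_\lambda f\|_{*,p}\le C|c_\sigma(\lambda)|\,\beta(\lambda)^{\delta}\big(\log(3+|\lambda|)\big)^{8d\delta}\|f\|_p .
\end{equation}
\item[(ii)] $P_\lambda$ is a topological isomorphism of $L^p(K,\sigma)$ onto $\E^p_{\sigma,\lambda}(G)$, for either of the norms $M_p$ and $\|\cdot\|_{*,p}$.
\item[(iii)] If $F=P_\lambda f$ with $f\in L^p(K,\sigma)$, then, with convergence in $L^p$,
\[
f(k)=\lim_{R\to\infty}\frac{|c_\sigma(\lambda)|^{-2}}{\operatorname{vol}\fa(R)}\int_{B(R)}e^{(i\lambda-\rho)H(g^{-1}k)}\pr_\sigma\tau(\kappa(g^{-1}k))^{-1}F(g)\,dg .
\]
\end{itemize}
\end{theorem}

\noindent\textbf{Consequence.} At distance at least $1$ from the walls, $|c_\sigma(\lambda)|$ is comparable to $\beta(\lambda)^{-1/2}$. This gives the following.

\begin{corollary}
For $\lambda\in\fa^*_+$ at distance at least $1$ from the walls, the norm of $P_\lambda$ from $L^p(K,\sigma)$ to $(\E^p_{\sigma,\lambda}(G),M_p)$ is comparable to $|c_\sigma(\lambda)|^{2/\max(p,p')}$. The norm of its inverse is comparable to $|c_\sigma(\lambda)|^{-1}$. In particular the product of the two norms is bounded if and only if $p=2$.
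\end{corollary}

\begin{remark}
(a) For $p=2$ the estimate \eqref{estsup} holds in every chamber, and we recover \cite[Theorem 1.1]{BIO}. Remark \ref{indep} shows that the constant in that theorem can be taken independent of the line bundle.

(b) The range $1<p<\infty$ cannot be enlarged; see Remark \ref{endpoint}.

(c) Since $M_p\le\|\cdot\|_{*,p}$, the power of $\beta$ in \eqref{estsup} is optimal. We have not been able to decide whether the logarithm is needed there.
\end{remark}

The proof has two main steps. In Section 3 we find the exact order of the $L^p$ norms of the normalized Knapp--Stein operators $U_w(\lambda)$. For functions on real hyperbolic spaces these are imaginary powers of the Euclidean Laplacian, whose norms are known \cite{SW}. The exponent involves the topological dimensions $n_\alpha$ and not the homogeneous ones, as in the multiplier theorem of M\"uller and Stein \cite{MS}.

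In Section 4 we write $P_\lambda f$ exactly as a sum of convolutions of the $U_w(\lambda)f$ with integrable kernels (the Key Lemma). In rank one the comparison of the Poisson kernel with the Knapp--Stein kernel is a known device; see for instance \cite{Ku}. The shape of our formula is modelled on Casselman's proof of Macdonald's formula \cite{C}. Sections 5 and 6 contain a restriction estimate and an asymptotic formula, and Section 7 completes the proof. Two lemmas on a single root are proved in the Appendix.

\section{Notation and preliminaries}
Unless otherwise stated, the constants $C,c$ and those implied by $\asymp$ are independent of $\lambda$. We put
\[
\Lambda=3+|\lambda|,\qquad L=\log\Lambda,\qquad \bar p=\max(p,p').
\]
Let $W$ be the Weyl group, $w_0$ its longest element, and $\dot w\in K$ a representative of $w$. Let $\beta_w(\lambda)$ be the part of the product $\beta(\lambda)$ taken over the roots with $w\alpha<0$.

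\subsection{Integral formulas}
We normalize $\Delta(H)=\prod(2\sinh\gamma(H))^{m_\gamma}$, the product being over all positive roots. Thus $\Delta(H)\le e^{2\rho(H)}$, and the ratio tends to $1$ as $H$ moves away from the walls.

For $\nu\in\fa^*_{\mathbb C}$ let $I(\nu)$ be the space of smooth $f:G\to V$ with
\[
f(gman)=a^{i\nu-\rho}\tau(m)^{-1}f(g).
\]
Sections on $K$ are extended to $G$ by this rule. Then $P_\nu f(g)=\int_K\tau(k)f(gk)\,dk$. For $v\in V$ put $e_v(k)=\tau(k)^{-1}v$.

If $\psi:K\to\End V$ satisfies $\psi(km)=\psi(k)\tau(m)$, then, with the usual Haar measure on $\Nb$,
\begin{equation}\label{KN}
\int_K\psi(k)f(k)\,dk=\int_{\Nb}\psi(\kappa(x))e^{-(i\nu+\rho)H(x)}f(x)\,dx,\qquad f\in I(\nu).
\end{equation}
Recall that $\rho(H(x))\ge0$ on $\Nb$.

For a simple root $\alpha$ let $K_\alpha$ be the centralizer of $\ker\alpha$ in $K$, and let $\Nb_\alpha=\exp(\fg_{-\alpha}+\fg_{-2\alpha})$. Formula \eqref{KN} also holds for the pair $K_\alpha,\Nb_\alpha$. We have $\Nb=\Nb^\alpha\Nb_\alpha$, where $\Nb^\alpha$ corresponds to the remaining roots and is normalized by $K_\alpha$.

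\subsection{Intertwining operators}
We recall some results of Knapp and Stein \cite{KS}; see also \cite[Chapters VII and XIV]{Kn}. The integrals
\[
J_w(\nu)f(g)=\int_{\Nb\cap w^{-1}Nw}f(g\dot wx)\,dx
\]
continue meromorphically in $\nu$. Up to normalization of measures and representatives, they are multiplicative along reduced words. For a simple reflection $s=s_\alpha$, the operators attached to $\dot s$ and $\dot s^{-1}$ compose to a scalar on $V_\sigma$-valued sections.

Put $z=i\nu_\alpha$ and $Q=m_\alpha+2m_{2\alpha}$. The group $\Nb_\alpha$ has homogeneous dimension $Q$. It carries a symmetric homogeneous norm $|x|$, real analytic for $x\ne e$, with $e^{\alpha(H(x))}\asymp(1+|x|)^2$. The distance from $\kappa(x)$ to $\dot sM$ is $O(|x|^{-1})$. For $|\re z|<1$, $z\neq0$,
\begin{equation}\label{J}
J_s(\nu)f(g)=\int_{|x|>1}\kk_z(x)f(gx)\,dx+\int_{|x|<1}\kk_z(x)\big(f(gx)-f(g)\big)dx-\frac{\omega_0}{z}f(g).
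\end{equation}
Here $\kk_z(x)=|x|^{-Q-z}\omega(x)$, the function $\omega:\Nb_\alpha\setminus\{e\}\to\tau(M)$ is smooth and homogeneous of degree $0$, and $\omega_0$ is its integral over the unit sphere. We also write $\kk_z$ for the distribution defined by \eqref{J}.

For real $\lambda$ with $\lambda_\alpha\ne0$, the operator $J_s(\lambda)$ is $\mu_{\sigma,\alpha}(\lambda_\alpha)^{-1/2}$ times an isometry, both on $L^2(K,\sigma)$ and on $L^2(\Nb_\alpha,V_\sigma)$. The Plancherel factors $\mu_{\sigma,\alpha}$ are defined for all indivisible roots. They are even, they satisfy $\mu_{w\sigma,w\alpha}=\mu_{\sigma,\alpha}=\mu_{\sigma,-\alpha}$, and their explicit form gives
\begin{equation}\label{mu}
\mu_{\sigma,\alpha}(t)\asymp|t|^{2\epsilon(\sigma,\alpha)}(1+|t|)^{n_\alpha-2\epsilon(\sigma,\alpha)},\qquad \epsilon(\sigma,\alpha)\in\{0,1\}.
\end{equation}
By \eqref{J}, $\omega_0$ vanishes on $V_\sigma$ when $\epsilon(\sigma,\alpha)=0$.

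Put $\pi_\sigma(\nu)=\prod_{\alpha\in\Sigma^+}\nu_\alpha^{\epsilon(\sigma,\alpha)}$, and let $\pi(\nu)\in\End V$ act on each $V_\sigma$ by $\pi_\sigma(\nu)$. For simple $\alpha$,
\begin{equation}\label{pi}
\pi_{s\sigma}(s\nu)=(-1)^{\epsilon(\sigma,\alpha)}\pi_\sigma(\nu).
\end{equation}

We normalize the operators by
\[
U_w(\nu)=\Gamma_w(\nu)^{-1}J_w(\nu),\qquad \Gamma_w(\nu)=\int_{\Nb\cap w^{-1}Nw}e^{(i\nu-\rho)H(x)}\tau(\dot w\kappa(x))^{-1}dx .
\]
For $\lambda\in\fa^*_{reg}$, the Maass--Selberg relations say that $\Gamma_s(\lambda):V_{s\sigma}\to V_\sigma$ is $\mu_{\sigma,\alpha}(\lambda_\alpha)^{-1/2}$ times a unitary map. Hence $U_w(\lambda):I(\lambda)\to I(w\lambda)$ is a $G$-map which is unitary from $L^2(K,\sigma)$ onto $L^2(K,w\sigma)$. Moreover
\begin{equation}\label{U}
U_w(\lambda)\pr_\sigma e_v=\pr_{w\sigma}e_v,\qquad U_{w'w}(\lambda)=U_{w'}(w\lambda)U_w(\lambda),\qquad P_{w\lambda}U_w(\lambda)=P_\lambda .
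\end{equation}
The first identity follows from $J_we_v=\Gamma_we_v$. In the second, each side is a constant matrix times $J_{w'w}$ and fixes every $e_v$. The third follows from the substitution $k\mapsto k(\dot w\kappa(x))^{-1}$ and analytic continuation.

\subsection{The $c$-function and the Helgason--Fourier transform}
The $c$-function is the continuation of $c(\nu)=\int_{\Nb}e^{-(i\nu+\rho)H(x)}\tau(\kappa(x))\,dx\in\End_M(V)$. We use three results of Harish-Chandra, for which see \cite{Kn,Ca}. Let $\lambda\in\fa^*_{reg}$.

First, $|c_\sigma(\lambda)|^{-2}$ is a constant multiple of $\prod_{\alpha\in\Sigma^+}\mu_{\sigma,\alpha}(\lambda_\alpha)$. Thus $|c_{w\sigma}(w\lambda)|=|c_\sigma(\lambda)|$ and
\begin{equation}\label{c}
|c_\sigma(\lambda)|\beta(\lambda)^{1/2}\asymp\frac{\pi^+_\sigma(\lambda)}{|\pi_\sigma(\lambda)|},\qquad \pi_\sigma^+(\lambda)=\prod_{\alpha\in\Sigma^+}(1+|\lambda_\alpha|)^{\epsilon(\sigma,\alpha)} .
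\end{equation}

Second, as $H\to\infty$ along rays in $\fa^+$,
\begin{equation}\label{HC}
e^{\rho(H)}P_\lambda(\pr_\sigma e_v)(e^H)=\sum_{w\in W}e^{iw\lambda(H)}v_w+o(1),\qquad v_1=c(\lambda)\pr_\sigma v,
\end{equation}
for certain vectors $v_w\in V$.

Third, for compactly supported $L^2$ sections $F$ put
\[
\widetilde F(\nu,k)=\int_Ge^{(i\nu-\rho)H(g^{-1}k)}\pr_\sigma\tau(\kappa(g^{-1}k))^{-1}F(g)\,dg .
\]
The Plancherel theorem implies
\begin{equation}\label{Pl}
\int_{\fa^*}\|\widetilde F(\nu,\cdot)\|_2^2\,|c_\sigma(\nu)|^{-2}d\nu\le C\|F\|_2^2 .
\end{equation}

\section{Uniform estimates for the intertwining operators}
\begin{theorem}\label{KSp}
Let $1<p<\infty$, $w\in W$ and $\lambda\in\fa^*_{reg}$. On $L^p(K,\sigma)$ we have
\begin{equation}\label{Uup}
\|U_w(\lambda)\|_{p\to p}\le C_p\,\beta_w(\lambda)^{\delta},\qquad \|U_w(\lambda)\|_{p\to p}\le C(\bar pL)^d\beta_w(\lambda)^{1/2},
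\end{equation}
with $C$ independent of $p$. If $\lambda\in\fa_+^*$, then $\|U_w(\lambda)\|_{p\to p}\asymp\beta_w(\lambda)^\delta$.
\end{theorem}

We need the following lemma, which is proved in the Appendix.

\begin{lemmaAone}
Let $\alpha$ be simple and $t=\lambda_\alpha\neq0$. The norm of $U_s(\lambda)$ on $L^p(\Nb_\alpha,V)$ is at most $C_p(1+|t|)^{n_\alpha\delta}$. It is also at most $C\bar p\log(2+|t|)(1+|t|)^{n_\alpha/2}$, with $C$ independent of $p$.
\end{lemmaAone}

\begin{proof}[Proof of Theorem \ref{KSp}]
The operator $U_s$ acts separately on each coset $kK_\alpha$. Divide the sphere $K_\alpha/M$ into finitely many pieces, so small that any two lie in a compact subset of one chart $k\kappa(\Nb_\alpha)M$. On such a subset the $L^p$ norms of the compact and noncompact pictures are comparable, uniformly for real $\lambda$. So Lemma A1 also holds on $K$. Multiplying along a reduced word gives \eqref{Uup}.

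For the lower bound, suppose first that $p\le2$ and $\pm\lambda\in\fa^*_+$. Let $\Theta$ be the set of simple roots with $|\lambda_\alpha|\le1$. Let $w\in W$ be the element that makes negative exactly the positive roots outside the span of $\Theta$, and put $\bar U=\Nb\cap w^{-1}Nw$. These roots satisfy $|\lambda_\gamma|\ge c$, and $\beta_w\asymp\beta$. By \eqref{mu},
\[
|U_wf|\asymp\beta(\lambda)^{1/2}|J_wf|\quad\text{pointwise}.
\]
For a small fixed $\varepsilon>0$ consider the box
\[
\mathcal B=\Big\{\exp\sum_{\gamma\in\Sigma^+}X_\gamma:\ X_\gamma\in\fg_{-\gamma}+\fg_{-2\gamma},\ |X_\gamma|<\frac{\varepsilon}{1+|\lambda_\gamma|}\Big\}.
\]
Choose $h\in C_c^\infty(\mathcal B)$ with $0\le h\le1$ and $\int h\asymp\beta^{-1}$, and a unit vector $v\in V_\sigma$. Let $f\in I(\lambda)$ equal $hv$ on $\Nb$. Then $\|f\|_p\le C\beta^{-1/p}$.

For $g$ near $e$ define $b(g)\in\fa$ by $g\in\Nb Me^{b(g)}N$. We claim that
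\begin{equation}\label{phase}
|\lambda(b(y^{-1}x)-b(y^{-1}))|\le C\varepsilon
\end{equation}
for $x\in\mathcal B$ and $y$ in a small fixed neighbourhood $Y$ of $e$ in $K$. Write $\lambda=\sum\lambda_\alpha\eta_\alpha$ in terms of the fundamental weights. Fix a simple root $\alpha$, and obtain $x'$ from $x$ by deleting the $X_\gamma$ for which $\gamma$ involves $\alpha$. As $\pm\lambda$ is dominant, these roots satisfy $|\lambda_\gamma|\ge c|\lambda_\alpha|$. Hence $x'$ is within $C\varepsilon/(1+|\lambda_\alpha|)$ of $x$. On the other hand $\eta_\alpha(b(y^{-1}x'))=\eta_\alpha(b(y^{-1}))$. Indeed, $x'$ is a unipotent element of the Levi subgroup omitting $\alpha$, and $\eta_\alpha$ defines a character of that subgroup. Summing over $\alpha$ gives \eqref{phase}.

For $y\in Y$ we have $J_wf(y\dot w^{-1})=\int_{\bar U}f(yu)\,du$, and the integrand is supported near $e$. Write $yu=xman$ with $x\in\Nb$. Then $\log a=-b(y^{-1}x)$, and $m$ and $a$ are close to $e$. If $Y$ and $\varepsilon$ are small, \eqref{phase} gives
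\[
\re\big(e^{i\lambda(b(y^{-1}))}\langle f(yu),v\rangle\big)\ge\tfrac12h(x).
\]
The map $(y,u)\mapsto x$ is a submersion at $(e,e)$. Integrating over $Y\times\bar U$, with $\varepsilon$ small in terms of $Y$, we get $\|J_wf\|_p\ge\|J_wf\|_1\ge c\beta^{-1}$. Therefore $\|U_w\|_{p\to p}\ge c\beta^{1/p-1/2}$.

By \eqref{Uup}, the operator $U_{w_0w^{-1}}(w\lambda)$ and its inverse are uniformly bounded. So $\|U_{w_0}(\lambda)\|_{p\to p}\ge c\beta^\delta$ for $p\le2$, $\pm\lambda\in\fa^*_+$ and every $\sigma$. Since $U_{w_0}(\lambda)^*=U_{w_0}(w_0\lambda)$, the same holds for $p>2$.

Finally, for arbitrary $w$ we have $U_{w_0}(\lambda)=U_{w_0w^{-1}}(w\lambda)U_w(\lambda)$ and $\beta(\lambda)=\beta_{w_0w^{-1}}(w\lambda)\beta_w(\lambda)$. The upper bound for the first factor gives the lower bound for the second.
\end{proof}

\section{A decomposition of the Poisson transform}
\begin{keylemma}
Let $\lambda\in\fa^*_+$. There are functions $\Phi_w\in L^1(\Nb,\End V)$, $w\in W$, such that
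\begin{equation}\label{key}
P_\lambda f(g)=\sum_{w\in W}\int_{\Nb}\Phi_w(x)\,(U_w(\lambda)f)(gx)\,dx
\end{equation}
for all $g\in G$ and all $V_\sigma$-valued $f\in I(\lambda)$, and
\begin{equation}\label{keyest}
\|\Phi_w\|_1\le CL^{2d}\,|c_\sigma(\lambda)|\,\beta(\lambda)^{1/2}\beta_w(\lambda)^{-1/2}.
\end{equation}
\end{keylemma}

The proof removes one simple reflection at a time. To keep the estimates uniform near the walls, we let the parameter vary in
\[
\Omega=\{\nu\in\fa^*_{\mathbb C}:\operatorname{dist}(\nu,W\lambda)<\varepsilon/L\}.
\]
The small number $\varepsilon$ is independent of $\lambda$ and will be decreased finitely many times. On $\Omega$ we use the weight
\[
\varrho(\nu)=\prod_{\alpha\in\Sigma^+}\big(1+\max(0,-\re\nu_\alpha)\big)^{n_\alpha/2}.
\]
It satisfies $1\le\varrho\le\Lambda^C$ and, for simple $\alpha$,
\begin{equation}\label{weight}
\varrho(w\lambda)=\beta_w(\lambda)^{1/2},\qquad \varrho(\nu)\le(1+|\nu_\alpha|)^{n_\alpha/2}\varrho(s_\alpha\nu).
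\end{equation}

For a family $\ell$ of linear maps $\ell_\nu:I(\nu)\to V$ define
\[
S\ell=\sum_{w\in W}\ell_{w\lambda}\circ\pi(w\lambda)^{-1}U_w(\lambda):\ I(\lambda)\to V.
\]
The operation $S$ commutes with left translations by $G$.

Let $Z=K_{\alpha_1}\times\dots\times K_{\alpha_j}$, where the $\alpha_i$ are simple; for $j=0$ this is a point. A \emph{kernel on $Z$} is a measurable function $\phi:\Omega\times Z\times\Nb\to\End V$, holomorphic in the first variable and continuous in the second, with
\[
\|\phi\|=\int_{\Nb}\sup_{\nu,\zeta}\varrho(\nu)|\phi(\nu,\zeta,x)|\,dx<\infty .
\]
It defines the family
\[
\ell^\phi_\nu(f)=\int_Z\int_{\Nb}\phi(\nu,\zeta,x)f(k_1\cdots k_jx)\,dx\,d\zeta,\qquad\zeta=(k_1,\dots,k_j).
\]
Our kernels depend on $\lambda$. We call $\phi$ \emph{tame} if for each $T\ge\Lambda$ there is a kernel $\phi^T$ such that
\begin{itemize}
\item $\|\phi-\phi^T\|\le1/T$;
\item $\phi^T$ vanishes for $|\log x|>T^C$, is bounded by $T^C$, and is $T^C$-Lipschitz in $(\zeta,\log x)$.
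\end{itemize}
Here $C$ must be independent of $\lambda$ and $T$. The inductive step is the following lemma, proved in the Appendix.

\begin{lemmaAtwo}
Let $\phi$ be a tame kernel on $Z\times K_\alpha$. After decreasing $\varepsilon$, there is a tame kernel $\phi'$ on $Z$ with $S\ell^{\phi'}=S\ell^\phi$ and $\|\phi'\|\le C(L^2\|\phi\|+1)$.
\end{lemmaAtwo}

\begin{proof}[Proof of the Key Lemma]
Put $q(\nu)=e^{-\langle\nu-\lambda,\nu-\lambda\rangle}/\pi_\sigma^+(\lambda)$, the form being extended bilinearly, and
\[
\ell_\nu(f)=q(\nu)\pi_\sigma(\nu)\int_K\tau(k)\pr_\sigma f(k)\,dk .
\]
Since $\lambda$ is dominant, $\varrho(\nu)\le C(1+|\nu-\lambda|)^C$. Hence $\varrho\,|q\pi_\sigma|\le C$ on $\Omega$. For $V_\sigma$-valued $f$, \eqref{U} gives
\begin{equation}\label{Sl}
S\ell(f)=q_0\,P_\lambda f(e),\qquad q_0=\sum_{w\sigma=\sigma}q(w\lambda)\ge\frac1{\pi_\sigma^+(\lambda)} .
\end{equation}

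Take a smooth partition of unity $(h_w)$ on $K/M$ subordinate to the open sets $\dot w\kappa(\Nb)M$. It splits $\ell$ into $|W|$ families. Fix $w$, and write $\dot w=\dot s_1\cdots\dot s_j$ with $j\le d$. Let $\xi$ be a smooth probability density on the corresponding $Z$, concentrated near $(\dot s_1,\dots,\dot s_j)$. By \eqref{KN}, the part of $\ell$ belonging to $h_w$ is $\ell^\phi$, where
\[
\phi(\nu,\zeta,x)=q(\nu)\pi_\sigma(\nu)\,\xi(\zeta)\,(h_w\tau)(k_1\cdots k_j\kappa(x))\,\pr_\sigma\,e^{-(i\nu+\rho)H(x)} .
\]
This kernel has a fixed compact support in $x$, and its first derivatives in $(\zeta,x)$ are $O(\Lambda)$. So it is tame, and $\|\phi\|\le C$.

Apply Lemma A2 $j$ times and sum over $w$. We obtain a kernel $\phi_0(\nu,x)$ on a point with $S\ell=S\ell^{\phi_0}$ and $\|\phi_0\|\le CL^{2d}$. Put
\[
\Phi_w=q_0^{-1}\pi_{w\sigma}(w\lambda)^{-1}\phi_0(w\lambda,\cdot).
\]
Then \eqref{Sl} gives \eqref{key} at $g=e$, and translation gives it for all $g$. The bound \eqref{keyest} follows from \eqref{pi}, \eqref{c} and \eqref{weight}.
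\end{proof}

Write $P_\lambda^Hf(k)=e^{\rho(H)}P_\lambda f(ke^H)$. Formula \eqref{key} becomes
\begin{equation}\label{keyH}
P^H_\lambda f(k)=\sum_{w\in W}e^{iw\lambda(H)}\int_{\Nb}\Phi_w(x)\,(U_w(\lambda)f)(ke^Hxe^{-H})\,dx .
\end{equation}

\begin{corollary}\label{hardy}
For $\lambda\in\fa_+^*$, $H\in\overline{\fa^+}$ and $1<p<\infty$,
\[
\|P^H_\lambda f\|_p\le C\bar p^{\,d}L^{3d}|c_\sigma(\lambda)|\,\beta(\lambda)^{1/2}\|f\|_p,
\]
with $C$ independent of $p$, $\lambda$ and $H$. For each $\lambda\in\fa^*_{reg}$, the operators $P_\lambda^H$ are bounded on $L^p$ uniformly in $H\in\overline{\fa^+}$.
\end{corollary}

\begin{proof}
For $h\in I(w\lambda)$ and $x\in\Nb$, the function $k\mapsto h(kx)$ has $L^p$ norm $e^{-\rho(H(x))}\|h\|_p\le\|h\|_p$. Apply Minkowski's inequality in \eqref{keyH}, and then \eqref{keyest} and the second bound in \eqref{Uup}. The other chambers reduce to $\fa_+^*$ by \eqref{U}.
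\end{proof}

\section{Fourier restriction theorem}
The next estimate is obtained by Anker's method \cite{A}, as in \cite{Ka,BIO}.

\begin{proposition}\label{restr}
For $\lambda\in\fa^*_{reg}$ and $f\in L^2(K,\sigma)$ we have $\|P_\lambda f\|_{*,2}\le C|c_\sigma(\lambda)|\,\|f\|_2$.
\end{proposition}

\begin{proof}
Let $\eta\ge0$ be a nonzero Schwartz function on $\fa^*$ with compactly supported Fourier transform. Put $u=\pi_\sigma\cdot\big(\eta*(\beta^{1/2}/\pi_\sigma^+)\big)$. By Peetre's inequality and \eqref{c}, $|u|\asymp|c_\sigma|^{-1}$. The Fourier transform of $u$ has compact support.

Let $F$ be an $L^2$ section supported in $B(R)$, $R>1$. On this ball $|H(g^{-1}k)|\le R$. So the Euclidean Fourier transform of $\nu\mapsto u(\nu)\widetilde F(\nu,\cdot)$ is supported in $\fa(R+C)$. Fourier inversion, the Cauchy--Schwarz inequality and \eqref{Pl} give
\[
|u(\lambda)|^2\|\widetilde F(\lambda,\cdot)\|_2^2\le CR^r\int_{\fa^*}|u(\nu)|^2\|\widetilde F(\nu,\cdot)\|_2^2\,d\nu\le CR^r\|F\|_2^2 .
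\]
The map $F\mapsto\widetilde F(\lambda,\cdot)$ is adjoint to $P_\lambda$, and the proposition follows.
\end{proof}

\begin{remark}\label{indep}
For the line bundles $E_l$ of \cite{BIO}, the constant in \eqref{Pl} does not depend on $l$. Apply the reflection formula for the Gamma function to the expression for $c(\lambda,l)$ in \cite[Section 2.2]{BIO}. It gives $|c(\lambda,l)|^{-2}=|q_l(\lambda)|^2\prod_jv(\lambda_j)$, where $q_l$ is a polynomial and $v(t)$ is $t\tanh(\pi t/2)$ or $t\coth(\pi t/2)$. We may therefore take for $u$ the product of $q_l$ and one of two fixed functions. Thus the constant in \cite[Theorem 1.1(i)]{BIO} can be chosen independent of $l$.
\end{remark}

\begin{corollary}\label{supcor}
The estimate \eqref{estsup} holds for $\lambda\in\fa^*_+$.
\end{corollary}

\begin{proof}
Let $p\ne2$, and fix $R>1$. Consider $f\mapsto\Delta(H)^{1/2}P_\lambda f(ke^H)$ as a map into functions on $K\times\fa^+(R)$, with the measure $R^{-r}dk\,dH$. Its $L^2$ norm is at most $C|c_\sigma|$. Choose $q$ on the same side of $2$ as $p$, with $\bar q=\bar p(1+L)$. By Corollary \ref{hardy}, the $L^q$ norm is at most $CL^{4d}|c_\sigma|\beta^{1/2}$.

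The Riesz--Thorin theorem bounds the $L^p$ norm by $C|c_\sigma|(L^{4d}\beta^{1/2})^\theta$, where
\[
\theta=\frac{\delta}{1/2-1/\bar q}\le2\delta+\frac CL .
\]
Since $(L^{4d}\beta^{1/2})^{1/L}$ is bounded, this is \eqref{estsup}.
\end{proof}

\section{Asymptotic formula for the Poisson transform}
\begin{theorem}\label{asym}
Let $\lambda\in\fa^*_{reg}$, $1<p<\infty$ and $f\in L^p(K,\sigma)$. As $\min_{\alpha\in\Sigma^+}\alpha(H)\to\infty$,
\[
\Big\|P^H_\lambda f-\sum_{w\in W}e^{iw\lambda(H)}c(w\lambda)U_w(\lambda)f\Big\|_p\longrightarrow0 .
\]
For smooth $f$ the convergence is uniform on $K$.
\end{theorem}

\begin{proof}
By \eqref{U} we may assume $\lambda\in\fa^*_+$. By Theorem \ref{KSp} and Corollary \ref{hardy} we may assume that $f$ is smooth. Since $e^Hxe^{-H}\to e$, dominated convergence in \eqref{keyH} gives the formula with $\int\Phi_w$ in place of $c(w\lambda)$.

To identify these matrices take $f=\pr_\sigma e_v$. Then $U_wf=\pr_{w\sigma}e_v$ and $P_\lambda f=P_{w\lambda}(\pr_{w\sigma}e_v)$. Comparing the coefficient of $e^{iw\lambda(H)}$ with \eqref{HC} shows that $\int\Phi_w=c(w\lambda)$ on $V_{w\sigma}$.
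\end{proof}

\begin{corollary}\label{limit}
Under the same assumptions $\lim_{R\to\infty}M_p(P_\lambda f,R)$ exists, and
\begin{equation}\label{Mp}
M_p(P_\lambda f)\asymp|c_\sigma(\lambda)|\sum_{w\in W}\|U_w(\lambda)f\|_p .
\end{equation}
For $p=2$ we have $M_2(P_\lambda f)^2=\operatorname{vol}\fa(1)\,|c_\sigma(\lambda)|^2\|f\|_2^2$.
\end{corollary}

\begin{proof}
The points within a fixed distance of the walls occupy a vanishing proportion of $\fa^+(R)$. By Corollary \ref{hardy} and Theorem \ref{asym}, $M_p(P_\lambda f,R)^p$ therefore tends to $\operatorname{vol}\fa^+(1)$ times the mean value of the almost periodic function
\[
H\longmapsto\Big\|\sum_we^{iw\lambda(H)}c(w\lambda)U_wf\Big\|_p^p .
\]
The frequencies $w\lambda$ are distinct. So the $p$-th root of this mean lies between the maximum and the sum of the numbers $\|c(w\lambda)U_wf\|_p=|c_\sigma(\lambda)|\|U_wf\|_p$. For $p=2$ use Parseval's identity and the unitarity of $U_w$.
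\end{proof}

\begin{remark}\label{endpoint}
For smooth $f$ the lower bound in \eqref{Mp} also holds for $p=1$, and for $p=\infty$ with the supremum norm on the left. The kernel of $U_s$ is not integrable, so $U_s$ is unbounded for both of these norms. Hence the upper bound in \eqref{est} fails at $p=1$ and $p=\infty$, even for fixed $\lambda$.
\end{remark}

\section{The $L^p$-range of the Poisson transform}
Surjectivity will follow from the classical weak limit argument of Fatou theory, after averaging over $\fa^+$.

The ideal of $\mathbb D(E_\tau)$ that defines $\E_{\sigma,\lambda}(G)$ has finite codimension. So it contains a monic polynomial in the Casimir operator. The elements of $\E_{\sigma,\lambda}(G)$ therefore solve a fixed invariant elliptic equation, and they are real analytic.

\begin{lemma}\label{type}
Let $K$ act on $\E_{\sigma,\lambda}(G)$ by left translations. Every $K$-map $\Psi:V\to\E_{\sigma,\lambda}(G)$ has the form $\Psi v=P_\lambda(T\pr_\sigma e_v)$ with $T\in\End_M(V_\sigma)$.
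\end{lemma}

\begin{proof}
The linear form $t_\Psi(D)=\tr[v\mapsto(D\Psi v)(e)]$ on $\mathbb D(E_\tau)$ depends only on $\chi_\lambda(D)|_{V_\sigma}$. Hence it equals $\tr(\chi_\lambda(D)T\pr_\sigma)$ for some $T\in\End_M(V_\sigma)$. The map $v\mapsto P_\lambda(T\pr_\sigma e_v)$ gives the same form. After subtracting it, we may assume $t_\Psi=0$.

The form $X\otimes B\mapsto\tr[v\mapsto B(X\Psi v)(e)]$ on $U(\fg)\otimes\End V$ is $K$-invariant. It vanishes on the $K$-invariant elements, because these act as operators in $\mathbb D(E_\tau)$. By averaging over $K$, it vanishes identically. So all derivatives of $\Psi v$ vanish at $e$, and $\Psi=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(i) The estimate \eqref{est}, and the optimality of its right side, follow from Corollary \ref{limit} and Theorem \ref{KSp}. The left side is optimal by \eqref{Mp} and \eqref{U}, applied to $f=\pr_\sigma e_v$. The estimate \eqref{estsup} is Corollary \ref{supcor}.

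(ii) Here constants may depend on $\lambda$. By \eqref{est} and Corollary \ref{hardy}, both norms of $P_\lambda f$ are equivalent to $\|f\|_p$. It remains to prove surjectivity.

Fix $\theta\in C_c^\infty(\fa^+(1))$ with integral $1$. For $F\in\E_{\sigma,\lambda}(G)$ put
\[
h_R(g)=c(\lambda)^{-1}\pr_\sigma\int_\fa\theta(H)e^{(\rho-i\lambda)(RH)}F(ge^{RH})\,dH .
\]
We first show that
\begin{equation}\label{one}
\lim_{R\to\infty}\int_K\tau(k)h_R(gk)\,dk=F(g).
\end{equation}
By translation we may take $g=e$. Both the integral and $F(e)$ are then $K$-maps from $\E_{\sigma,\lambda}(G)$ to $V$. So we may replace $F$ by its $\tau$-isotypic component. By Lemma \ref{type}, this component is $P_\lambda f_1$ with $f_1$ smooth. Theorem \ref{asym} and the Riemann--Lebesgue lemma now give $h_R\to f_1$ on $K$, which proves \eqref{one}.

Assume next that $M_p(F)<\infty$. We claim that, for fixed $g$,
\begin{equation}\label{two}
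\lim_{R\to\infty}\int_K\big|h_R(gk)-e^{(i\lambda-\rho)H(gk)}h_R(\kappa(gk))\big|\,dk=0 .
\end{equation}
Put $F^\sharp(x)=\int_{B(1)}|F(xy)|\,dy$. For each compact set $\mathcal S\subset\fa^+(1)$ and all large $R$,
\begin{equation}\label{three}
\int_{\mathcal S}\int_Ke^{\rho(RH)}\big(|F|+F^\sharp\big)(ke^{RH})\,dk\,dH\le C_{\mathcal S} .
\end{equation}
For $|F|$ this is H\"older's inequality. The term with $F^\sharp$ is comparable to
\[
R^{-r}\int_{A^+(x)\in R\mathcal S}e^{-\rho(A^+(x))}F^\sharp(x)\,dx,
\]
where $A^+$ is the Cartan projection. Haar measure is right invariant, and $|A^+(xy)-A^+(x)|\le1$ for $y\in B(1)$. So this term is controlled by the term with $|F|$ for a slightly larger $\mathcal S$.

For $H\in\operatorname{supp}\theta$ we have $gke^{RH}=\kappa(gk)e^{RH+H(gk)}n$, where $n\in N$ is within $Ce^{-cR}$ of $e$. Interior elliptic estimates give $|F(xn)-F(x)|\le Ce^{-cR}F^\sharp(x)$ for all $x\in G$. Also, $k\mapsto\kappa(gk)$ is a diffeomorphism of $K$. By \eqref{three}, dropping $n$ changes $h_R(gk)$ by $O(e^{-cR})$ in $L^1(K)$. What remains is $e^{(i\lambda-\rho)H(gk)}h_R(\kappa(gk))$, with $\theta(H)$ replaced by $\theta(H-H(gk)/R)$. By \eqref{three}, this replacement costs $O(1/R)$. This proves \eqref{two}.

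The restrictions $h_R|_K$ are bounded in $L^p(K,\sigma)$ for large $R$. Let $f$ be a weak limit along a sequence $R\to\infty$. By \eqref{one} and \eqref{two},
\[
F(g)=\int_K\tau(k)e^{(i\lambda-\rho)H(gk)}f(\kappa(gk))\,dk=P_\lambda f(g).
\]

(iii) The expression under the limit is $Q_Rf$, where
\[
Q_R=\frac{|c_\sigma(\lambda)|^{-2}}{\operatorname{vol}\fa(R)}\int_{\fa^+(R)}(P_\lambda^H)^*P_\lambda^H\,e^{-2\rho(H)}\Delta(H)\,dH .
\]
By Corollary \ref{hardy} for $p$ and $p'$, the $Q_R$ are uniformly bounded on $L^p(K,\sigma)$. They preserve the $K$-isotypic subspaces, which are finite dimensional. On each of these they tend to the identity, by polarization of the formula for $M_2$ in Corollary \ref{limit}. The $K$-finite sections are dense, so $Q_Rf\to f$ in $L^p$.
\end{proof}

\section{Appendix}
Throughout, $\alpha$ is a simple root and $s=s_\alpha$. The matrix $\Gamma_s(\nu)$ depends only on $z=i\nu_\alpha$, and we write it as $\Gamma(z)$.

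\begin{proof}[\textbf{Proof of Lemma A1}]
We use the standard theory of singular integrals and Hardy spaces on homogeneous groups \cite{FS,St}. The treatment of atoms follows the usual one for oscillatory singular integrals; compare \cite{P}.

Put $A_t=(1+|t|)^{n_\alpha/2}$. The operator $U=U_s(\lambda)$ is unitary on $L^2(\Nb_\alpha,V)$. Off the diagonal its kernel is $\Gamma(it)^{-1}\kk_{it}(y^{-1}x)$, and $|\Gamma(it)^{-1}|\le CA_t$ by \eqref{mu}. For $|y|\ge C_0|x|$,
\begin{equation}\label{mvt}
|\kk_{it}(y^{-1}x)-\kk_{it}(y^{-1})|\le C|y|^{-Q}\min\big(1,(1+|t|)|x|/|y|\big).
\end{equation}
The kernel of $U^*$ has the same form. So both satisfy H\"ormander's condition with constant $CA_t\log(2+|t|)$. The Calder\'on--Zygmund theorem gives the second assertion.

For the first assertion we show that $\|Ua\|_1\le CA_t$ for every $H^1$ atom $a$. The operator commutes with left translations, and with dilations up to a unimodular factor. So we may assume that $a$ is supported in $|x|\le1$, with $|a|\le1$ and $\int a=0$. The region $|y|\le2C_0$ is controlled by the $L^2$ bound. For $2^j\ge C_0$ let $I_j$ be the integral of $|Ua|$ over $2^j\le|y|\le2^{j+1}$. It suffices to prove that, for some $\gamma>0$,
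\begin{equation}\label{Ij}
I_j\le CA_t\min\big((1+|t|)2^{-j},\ (|t|2^{-j})^{-\gamma}\big),
\end{equation}
since these minima have a sum bounded independently of $t$. The first bound follows from \eqref{mvt} and $\int a=0$.

For the second, fix $0\ne X\in\fg_{-\alpha}$. Write $x=x'\exp uX$, with $x'$ in a complementary subgroup of codimension one. Put $h=2^{-j}$ and rescale $y$ to the shell $1\le|y|\le2$. For fixed $x'$ we are led to the operator
\[
\mathcal Tb(y)=\int_{|u|\le C}e^{-it\varphi(hu,y)}B(u,y)b(u)\,du,\qquad \varphi(v,y)=\log|y^{-1}(h\cdot x')\exp vX| .
\]
Here $h\cdot x'$ is the dilate of $x'$. The amplitude $B$ includes a cutoff in $y$ to a neighbourhood of the shell, and it has uniformly bounded derivatives. We need $\|\mathcal T\|_{2\to2}\le C(|t|h)^{-\gamma}$.

As $h\to0$, the quotient $(\varphi(hu,y)-\varphi(hu',y))/(h(u-u'))$ tends to
\[
g(y)=\frac d{dv}\Big|_{v=0}\log|y^{-1}\exp vX|,
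\]
with all $y$-derivatives, uniformly in $u,u',x'$. The function $g$ is real analytic and homogeneous of degree $-1$. It is nonzero at $\exp(\pm X)$, and these points meet every component of $\Nb_\alpha\setminus\{e\}$. So $g$ is nowhere locally constant, and at each point some derivative of positive order is nonzero.

Take $C_0$ large, so that $h$ is small. A finite partition of unity and van der Corput's estimate \cite[Chapter VIII, Proposition 5]{St} bound the kernel of $\mathcal T^*\mathcal T$ by $C(|t|h|u-u'|)^{-2\gamma}$, for some $0<\gamma<\frac12$. Schur's test gives the required bound for $\mathcal T$. The Cauchy--Schwarz inequality and integration in $x'$ then give \eqref{Ij}.

The same argument applies to $U^*$. By duality, $U$ and $U^*$ map $L^2\cap L^\infty$, with the $L^\infty$ norm, to $BMO$ with norm at most $CA_t$. Compose them with the sharp maximal function and interpolate with the $L^2$ bound. The Fefferman--Stein inequality gives the $L^p$ bound $C_pA_t^{1-2/p}$ for $p\geq2$. Duality gives the case $p<2$.
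\end{proof}

\begin{proof}[\textbf{Proof of Lemma A2}]
Since $S$ commutes with translations, it is enough to prove the identity for each fixed $\zeta\in Z$. We omit $\zeta$, and often $\nu$, from the notation. All suprema are taken over both.

\emph{Step 1: moving $K_\alpha$ to the right.} Write $x=uy$ with $u\in\Nb^\alpha$ and $y\in\Nb_\alpha$. For $k\in K_\alpha$ we have $f(kuy)=e^{(i\nu-\rho)H(y)}f(kuk^{-1}\,k\kappa(y))$. Hence
\[
\int_{K_\alpha}\int_{\Nb}\phi(k,x)f(kx)\,dx\,dk=\int_{\Nb^\alpha}\int_{K_\alpha}\psi(k,u)f(uk)\,dk\,du,
\]
where
\[
\psi(k,u)=\int_{\Nb_\alpha}\phi(k_y,k_y^{-1}uk_y\,y)\,e^{(i\nu-\rho)H(y)}dy,\qquad k_y=k\kappa(y)^{-1}.
\]
Replacing $\psi$ by $\int_M\psi(km,u)\tau(m)^{-1}dm$, we may assume $\psi(km,u)=\psi(k,u)\tau(m)$.

For a function $b$ of $(\nu,\zeta,u)$ put $\|b\|=\int_{\Nb^\alpha}\sup\varrho|b|\,du$. Conjugation by $K_\alpha$ preserves $du$, and $|e^{(i\nu-\rho)H(y)}|\le1$ for small $\varepsilon$. Hence $\sup_k\|\psi(k,\cdot)\|\le\|\phi\|$.

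The same construction applied to $\phi^T$ gives $\psi^T$ with $\sup_k\|(\psi-\psi^T)(k,\cdot)\|\le1/T$. Its size, its support and its Lipschitz constant in $(\zeta,k,\log u)$ are bounded by $T^C$. Thus
\[
\|\psi(k,\cdot)-\psi(k',\cdot)\|\le2/T+T^{C}\operatorname{dist}(k,k')\qquad(T\ge\Lambda).
\]
Normalize the diameter of $K_\alpha$ to be $1$. Take $T=\Lambda\operatorname{dist}(k,k')^{-\gamma}$ with $\gamma=1/(C+1)$. We get
\begin{equation}\label{holder}
\|\psi(k,\cdot)-\psi(k',\cdot)\|\le\Lambda^{C'}\operatorname{dist}(k,k')^\gamma .
\end{equation}
The number $\vartheta=\sup_\Omega|\re z|$ is at most $C\varepsilon/L$. We decrease $\varepsilon$ so that $\vartheta\le\gamma/(2L)$.

\emph{Step 2: families annihilated by $S$.} Fix $\chi\in C_c^\infty(\Nb_\alpha)$ with integral $1$. Let $\iota\in\End V$ act on each $V_\sigma$ by $(-1)^{\epsilon(\sigma,\alpha)}$. For a bounded holomorphic function $a:\Omega\to\End V$ put
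\[
n^a_\nu(y)=a(\nu)(\chi*\kk_z)(y)-a(s\nu)\Gamma(-z)\,\iota\,\chi(y).
\]
We regard it also as the map $f\mapsto\int_{\Nb_\alpha}n^a_\nu(y)f(y)\,dy$. For $\nu\in W\lambda$ let
\[
\theta_\nu(f)=a(s\nu)\pi(s\nu)^{-1}\Gamma(-z)\int_{\Nb_\alpha}\chi(y)f(y)\,dy .
\]
The matrix $\pi(\nu)$ commutes with $\kk_z$, and $\Gamma$ maps $V_\sigma$ to $V_{s\sigma}$. So \eqref{J} and \eqref{pi} give
\[
n^a_\nu\circ\pi(\nu)^{-1}=\theta_{s\nu}\circ U_s(\nu)-\theta_\nu .
\]
By the cocycle relation in \eqref{U}, it follows that $Sn^a=0$.

At $z=0$, the polar parts of $\chi*\kk_z$ and $\Gamma(z)$ are $-\chi\omega_0/z$ and $-\omega_0/z$. Since $\omega_0\iota=-\omega_0$, the function $n^a_\nu$ differs by a holomorphic function from
\[
z^{-1}\big(a(s\nu)-a(\nu)\big)\omega_0\chi .
\]
This is itself holomorphic, because $s\nu=\nu$ when $z=0$. So $n_\nu^a$ is holomorphic on $\Omega$.

By \eqref{J}, $z\Gamma(z)$ is holomorphic and of polynomial growth in $|\re z|\le\frac12$. By \eqref{mu}, it is $O((1+|z|)^{1-n_\alpha/2})$ on the imaginary axis. Apply the three lines theorem to $z\Gamma(z)e^{(z-it)^2}$ for each real $t$. This extends the bound to the strip, with an extra factor $(1+|z|)^{C|\re z|}$, which is bounded for $\nu\in\Omega$. With \eqref{weight} we obtain
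\[
\varrho(\nu)|a(s\nu)\Gamma(-z)|\le C(1+|z|^{-1})[a],\qquad [a]=\sup_\Omega\varrho|a| .
\]
Also, by \eqref{J}, $|\chi*\kk_z(y)|\le C(1+|z|^{-1})(1+|y|)^{-Q+\vartheta}$.

Now halve $\varepsilon$, keeping the old domain in the definition of $[a]$. We use the preceding bounds for $|z|\ge c/L$. For smaller $|z|$ we use the maximum principle on the disc $|z|\le c/L$ in $\nu+\mathbb C\alpha$, on which $\varrho$ varies by a bounded factor. This gives
\begin{equation}\label{n1}
\varrho(\nu)|n^a_\nu(y)|\le CL\,[a]\,(1+|y|)^{-Q+\vartheta}.
\end{equation}
In the same way, the first $y$-derivatives of $n^a_\nu$ are at most $\Lambda^C(1+|y|)^C[a]$. For large $|y|$ the mean value theorem and $\int\chi=1$ give
\begin{equation}\label{n2}
\varrho(\nu)|n^a_\nu(y)-a(\nu)\kk_z(y)|\le C\Lambda\,[a]\,|y|^{-Q-1+\vartheta}.
\end{equation}

\emph{Step 3: the new kernel.} Put $a_u(\nu)=\psi(\nu,\dot s,u)$ and
\[
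\phi'(uy)=\psi(\kappa(y),u)\,e^{-(i\nu+\rho)H(y)}-n_\nu^{a_u}(y).
\]
By \eqref{KN} and Step 2, $S\ell^{\phi'}=S\ell^\phi$. The integrals converge absolutely, by \eqref{n1} and the bound $|f(uy)|\le C_f(1+|y|)^{-Q}$ for $\nu\in W\lambda$.

Let $\mathcal N(y)$ be the norm of $u\mapsto\phi'(uy)$. By \eqref{n1},
\begin{equation}\label{N1}
\mathcal N(y)\le CL\,(1+|y|)^{-Q+\vartheta}\sup_k\|\psi(k,\cdot)\| .
\end{equation}

To improve this at infinity, define $j_\nu$ on $K_\alpha\setminus M$ by
\[
j_\nu(\dot s\kappa(x)m)=e^{(i\nu+\rho)H(x)}\tau(m),\qquad x\in\Nb_\alpha,\ m\in M.
\]
By \eqref{KN}, $j_\nu$ is the kernel of $f\mapsto J_sf(e)$ in the compact picture. A second use of \eqref{KN} gives $\kk_z(y)=j_\nu(\kappa(y))e^{-(i\nu+\rho)H(y)}$. Therefore
\[
\phi'(uy)=\big(\psi(\kappa(y),u)-a_uj_\nu(\kappa(y))\big)e^{-(i\nu+\rho)H(y)}-\big(n^{a_u}_\nu(y)-a_u\kk_z(y)\big).
\]
The function $\psi(\cdot,u)-a_uj_\nu$ vanishes on $\dot sM$. Near this set $j_\nu$ is $C\Lambda$-Lipschitz, and $\kappa(y)$ is within $C/|y|$ of it. Tameness implies $\|\phi\|\le\Lambda^C$. So \eqref{holder}, \eqref{n2} and \eqref{N1} yield
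\begin{equation}\label{N2}
\mathcal N(y)\le\Lambda^C(1+|y|)^{-Q-\gamma/2}.
\end{equation}

Use \eqref{N1} for $|y|\le\Lambda^{C_1}$, where $(1+|y|)^\vartheta$ is bounded, and \eqref{N2} elsewhere. For large $C_1$ this gives
\[
\|\phi'\|=\int_{\Nb_\alpha}\mathcal N(y)\,dy\le C(L^2\|\phi\|+1).
\]

It remains to check that $\phi'$ is tame. Let $T\ge\Lambda$. Multiply $\phi'$ by a smooth cutoff to $|y|\le T^{C_2}$. By \eqref{N2}, the error is at most $1/(2T)$ if $C_2$ is large. Next replace $\psi$ by $\psi^{T'}$, where $T'=T^{C_3}$. The construction is linear in $\psi$, so by \eqref{N1} the further error is at most $1/(2T)$ if $C_3$ is large.

The functions $\kappa(y)$ and $e^{-(i\nu+\rho)H(y)}$ have first derivatives bounded by a power of $\Lambda(1+|y|)$. The map $(u,y)\mapsto uy$ is polynomial in exponential coordinates, and so is its inverse. Together with the bounds of Step 2, this shows that the resulting kernel has size, support and Lipschitz constant bounded by a power of $T$. Hence $\phi'$ is tame.
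\end{proof}

\end{document}
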